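\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\End}{\mathrm{end}}
\newcommand{\Rule}{\mathrm{Rule}}
\newcommand{\sw}[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\bfseries Short presentations of higher dimensional
Thompson groups\footnote{AMS Classification (2020): primary 20F05,
secondary 20E32, 20F10, 20F65, 68Q30}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

The groups \(nV\), \(n\ge1\), were defined by Brin in \cite{B1}. They are
infinite simple groups of homeomorphisms of the Cantor set, and \(1V\) is
Thompson's group \(V\). In \cite{B2}, Brin presents \(2V\) with 8 generators
and 70 relations. Hennig and Matucci \cite{HM} present \(nV\) with \(2n+4\)
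generators and \(10n^2+10n+10\) relations. Quick \cite{Q} lowers this to two
generators and \(2n^2+3n+13\) relations, and asks whether linearly many
relations suffice. For \(V\), Bleak and Quick \cite{BQ} use two generators and
seven relations. The lengths of the presentations in \cite{HM} and \cite{Q}
grow at least quadratically with \(n\).

In this paper we find the length of a shortest presentation of \(nV\), for
every \(n\), up to a constant factor. Let \(K(n)\) be the Kolmogorov complexity
of \(n\), the length of a shortest binary program that makes a fixed optimal
universal machine print \(n\). Theorem \ref{Main} gives a constant \(C\) and a
word \(R\), neither depending on \(n\), and words \(W_n\) with
\[
nV\cong\langle\, a,b\mid [a,a^b],\ R,\ W_n\,\rangle,
\qquad |W_n|\le C\,(K(n)+1).
\]
Thus \(nV\) has a presentation with two generators, three relations and total
length \(O(\log n)\). Lengths are counted in letters, with all powers written
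out. Theorem \ref{Lower} shows that no presentation of \(nV\) on two
generators, with any number of relations, is shorter by more than a constant
factor. The optimal length has order \(\log n\) for almost all \(n\), and is
far smaller for some \(n\).

The model for such a statement is the work of Guralnick, Kantor, Kassabov and
Lubotzky on finite simple groups \cite{GKKL,GKKL2}, to which both \cite{HM} and
\cite{Q} point. From that work we take the use of an affine group to make many
commutation relations conjugate to one, and the use of Horner's rule to shorten
a product of conjugates.

There are two steps. In the first, a computation that prints a presentation of
\(nV\) is recorded in boundedly many elements of \(nV\). Relations that do not
depend on \(n\) force the record to be correct, so only the input has to be
written down. In the second, the generators are packed into one element, in
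the manner of B.~H. and H.~Neumann \cite{NN}, and the relators are packed into
one word. Both steps use Li's theorem \cite{Li} that \(nV\) has trivial Schur
multiplier.

Every presentation of \(nV\) has at least two relations. We do not decide
whether two suffice. Nor do we estimate \(C\), which has to pay for a universal
Turing machine.

\section{The group \(nV\)}

\subsection{Bricks and slabs}

Let \(X\) be the product of \(n\) copies of the Cantor set of infinite binary
words. A \emph{brick} is the set of points whose coordinates begin with \(n\)
given words. A bijection between clopen subsets of \(X\) is \emph{admissible}
if its domain has a finite partition into bricks, each carried onto a brick by
replacing prefixes. The group \(G=nV\) consists of the admissible maps from
\(X\) to itself. Maps act on the right, and \(g^h=h^{-1}gh\).

A \emph{slab} is a brick that restricts only the first coordinate. We name it
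by its prefix. A finite union of slabs is a \emph{standard set}, and an
admissible map made of prefix replacements between slabs is a \emph{standard
map}. The standard elements of \(G\) form a copy of \(V\). The word
\emph{fixed}, applied to a word, a number or an element of \(V\), will mean
independent of \(n\).

For a clopen set \(A\), let \(G_A\) be the group of elements supported in
\(A\). For standard \(A\), let \(V_A=V\cap G_A\). Any two non-empty clopen sets
can be cut into the same number of bricks, so there is an admissible map from
one to the other. Likewise there is a standard map between any two non-empty
standard sets. Hence \(G_A\cong G\) and \(V_A\cong V\) for \(A\ne\emptyset\).
We write \(g_\beta\) for the copy of \(g\in G\) on the slab \(\beta\), and
\((\alpha\ \beta)\) for the exchange of two disjoint slabs. Permutations of
slabs always act by prefix replacement.

\subsection{Known facts}

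We use the following.
\begin{enumerate}
\item[(F1)] The group \(nV\) is simple \cite{B3,CFP} and has two generators
\cite{Q,BQ}.
\item[(F2)] There is an explicit finite presentation of \(nV\) \cite{HM,CFP}.
It can be computed from \(n\), together with its generators as admissible maps.
\item[(F3)] The group \(nV\) is integrally acyclic \cite{Li}, so
\(H_2(nV;\Z)=0\). Thus the commutator subgroup of any central extension of
\(nV\) maps isomorphically onto \(nV\).
\item[(F4)] If \(mV\cong nV\), then \(m=n\) \cite{BL}.
\end{enumerate}

\subsection{Gluing}

The complex in the next proof is of the kind used for homological stability in
\cite{SW} and \cite{Li}. With \(n=1\), the lemma applies to the groups \(V_A\).

\begin{lemma}\label{Glue}
Let \(A\) and \(B\) be clopen sets with \(A\cap B\neq\emptyset\).
\begin{enumerate}
\item[(a)] The groups \(G_A\) and \(G_B\) generate \(G_{A\cup B}\).
\item[(b)] Let \(\phi:G_A\to\Gamma\) and \(\psi:G_B\to\Gamma\) be homomorphisms
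that agree on \(G_{A\cap B}\). Suppose there are disjoint clopen sets \(A'\),
\(B'\) with \(A\setminus B\subsetneq A'\subseteq A\) and
\(B\setminus A\subsetneq B'\subseteq B\), such that \(\phi(G_{A'})\) commutes
with \(\psi(G_{B'})\). Then \(\phi\) and \(\psi\) have a common extension to
\(G_{A\cup B}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(Y=A\cup B\) and \(\omega=B\setminus A\). We may assume
\(\omega\ne\emptyset\). For a non-empty clopen set \(W\), let \(\cK(W)\) be the
simplicial complex whose simplices are the finite sets of admissible maps from
\(\omega\) into \(W\) with pairwise disjoint images that do not cover \(W\).

Every vertex has a neighbor whose image has arbitrarily small measure, and two
vertices with small images have a common neighbor. So \(\cK(W)\) is connected.
The link of a vertex with image \(I\) is \(\cK(W\setminus I)\). It is
connected, and it lies in the link of every vertex with image inside \(I\).
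Hence the vertices of an edge loop can be replaced, one at a time, by vertices
with very small images, without changing the free homotopy class. The new loop
lies in the link of a vertex. So \(\cK(W)\) is simply connected.

The group \(G_Y\) is transitive on the ordered simplices of \(\cK(Y)\) in each
dimension. Choose disjoint non-empty clopen sets
\(\omega',\omega''\subset A\cap B\) that do not cover \(A\cap B\). Let
\(\tau\in G_{\omega\cup\omega'}\) be an involution exchanging \(\omega\) and
\(\omega'\), and let \(\tau'\in G_{\omega'\cup\omega''}\) be an involution
exchanging \(\omega'\) and \(\omega''\). The inclusion \(i\) of \(\omega\) has
stabilizer \(G_A\). The edge \(\{i,i\tau\}\) has stabilizer
\(G_{A\setminus\omega'}\times\langle\tau\rangle\), and \(\tau'\tau\) rotates
the triangle \(\{i,i\tau,i\tau\tau'\}\). By the theorem of \cite{Br} on groups
acting on simply connected complexes, \(G_Y\) is obtained from \(G_A\) by
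adding the generator \(\tau\) and the relations
\[
\tau^2=1,\qquad [\tau,G_{A\setminus\omega'}]=1,\qquad(\tau'\tau)^3=1 .
\]
This proves (a).

For (b), take \(\omega'\subseteq B'\cap A\) and
\(\omega''\subsetneq A'\cap B\). By (a), \(G_{A\setminus\omega'}\) is generated
by \(G_{A'}\) and \(G_{(A\cap B)\setminus\omega'}\). The images of both commute
with \(\psi(\tau)\), and the other two relations hold in \(G_B\). So \(\phi\)
extends by \(\tau\mapsto\psi(\tau)\). The extension agrees with \(\psi\),
because \(G_{A\cap B}\) and \(\tau\) generate \(G_B\) by (a).
\end{proof}

\section{A short presentation with boundedly many relations}

\subsection{Supports}

Name the following slabs:
\begin{gather*}
Z=0,\quad \Omega=10,\quad\omega=100,\quad S=000,\quad M=S0,\quad M'=S1,
\quad M''=001,\\
Y_0=M0,\quad Y_1=M1,\quad Y_2=0100,\quad Y_3=0101.
\end{gather*}
Put \(\tau=(M\ M')\), \(\tau'=(M'\ M'')\), \(\kappa_0=1\), and
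\(\kappa_j=(Y_0\ Y_j)\) for \(j=1,2,3\).

We will choose a finite list \(\cE\) of elements \(e\) of \(G_M\). The names in
the list are fixed, but their values depend on \(n\). Our generators will be a
fixed finite generating set of \(V\) and the involutions \(u_e=\tau^e\), each
of which exchanges \(M\) and \(M'\). The product \(\tau u_e\) acts as \(e\) on
\(M\) and as a copy of \(e^{-1}\) on \(M'\). \emph{In words and relations, we
abbreviate \(\tau u_e\) to \(e\).}

Let \(F\) be the free product of \(V\) with the free group on the symbols
\(u_e\). Let \(\Gamma\) be the quotient of \(F\) by the relations
(\ref{RA})--(\ref{RD}) of this section. All will hold in \(G\), so \(\Gamma\)
contains \(V\) and maps to \(G\). The first relations are, for \(e,f\in\cE\),
\begin{equation}\label{RA}
u_e^2=(u_e\tau')^3=1,\qquad [u_e,V_{X\setminus S}]=1,\qquad
[u_e,u_f^{(S\ \omega)}]=1 .
\end{equation}
They amount to finitely many, since \(V_{X\setminus S}\) is finitely generated.
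For \(v\in V\), the element \(u_e^v\) of \(\Gamma\) depends only on the
restriction of \(v\) to \(S\).

For a standard set \(A\), let \(\Gamma_A\) be generated by \(V_A\) and all
\(u_e^v\) with \(v\in V\) and \(Sv\subsetneq A\). For a slab \(\beta\ne X\),
define a homomorphism \(h\mapsto h_\beta\) from \(F\) onto \(\Gamma_\beta\) as
follows. On \(V\) it takes the copy on \(\beta\). It sends \(u_e\) to
\(u_e^v\), where \(v\) replaces the prefix \(S\) by \(\beta S\).

\begin{lemma}\label{Supp}
\begin{enumerate}
\item[(a)] We have \(\Gamma_A^v=\Gamma_{Av}\) for \(v\in V\). If \(v\) carries
\(\beta\) to \(\beta'\) by prefix replacement, then \(h_\beta^v=h_{\beta'}\).
\item[(b)] If \(A\) and \(B\) are disjoint, then \(\Gamma_A\) and \(\Gamma_B\)
commute.
\item[(c)] If \(\beta\subseteq Z\) is a slab, then \(\Gamma_\Omega\) and
\((\beta\ \omega)\) generate \(\Gamma_{\beta\cup\Omega}\).
\end{enumerate}
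\end{lemma}

\begin{proof}
Part (a) follows from the definitions. In (b), a pair of generators
\((u_e^v,u_f^{v'})\) is conjugate under \(V\) to \((u_e,u_f^{(S\ \omega)})\),
and the other pairs commute in \(V\) or by the middle relation of (\ref{RA}).
In (c), the group generated contains \(V_{\beta\cup\Omega}\) by Lemma
\ref{Glue}(a), and this conjugates each remaining generator into
\(\Gamma_\Omega\).
\end{proof}

For a slab \(\beta\subseteq Z\), write \(\sw\beta=(\beta\ \omega)\). For
\(h,h'\in\Gamma_Z\), we write ``\(h\equiv h'\) on \(\beta\)'' for the relation
\(\sw\beta^h=\sw\beta^{h'}\). In \(G\) it says that \(h\) and \(h'\) agree on
\(\beta\). In \(\Gamma\) it implies, by Lemma \ref{Supp}, that \(p^h=p^{h'}\)
for all \(p\in\Gamma_{\beta\cup\Omega}\).

\subsection{One long relator}

The first two members of \(\cE\) are generators \(g_1,g_2\) of \(G_M\). Let
\(F_0\le F\) be generated by \(V\), \(u_{g_1}\) and \(u_{g_2}\). It maps onto
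\(G\). Indeed, the commutator of \(\tau u_{g_1}\) and
\((\tau u_{g_2})^{\tau'}\) is a non-trivial element of \(G_M\). Its conjugates
under words in the \(\tau u_{g_i}\) generate the simple group \(G_M\), and
\(G_M\) and \(V\) generate \(G\) by Lemma \ref{Glue}(a).

Equality of admissible maps is decidable. So by (F2), a search followed by
Tietze transformations computes from \(n\) a choice of \(g_1,g_2\), and words
\(\rho_1,\dots,\rho_l\) that normally generate the kernel of \(F_0\to G\).
Using the disjoint slabs \(\beta_j=1^j0\), we can then compute a word \(w\) in
the generators of \(F_0\) that spells out
\[
(\rho_1)_{\beta_1}(\rho_2)_{\beta_2}\cdots(\rho_l)_{\beta_l}.
\]
This word is too long to be one of our relators.

\subsection{The computation}

\begin{lemma}\label{Machine}
There are a fixed finite alphabet \(\cA\), with disjoint sets of \emph{active}
and \emph{final} letters and a final letter \(\End\), and fixed maps
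\(f_0,f_1:\cA\times\cA\to\cA\) and \(\phi_1:\cA\to F_0\), with the following
property. For each \(n\) there are integers \(N=2^r-1\) and \(m\le N-3\), with
\(m=O(K(n)+1)\), and letters \(\ell_1,\dots,\ell_N\) such that
\begin{enumerate}
\item[(a)] if \(\ell_i\) is active, then \(2i+1\le N\) and
\(\ell_{2i+\epsilon}=f_\epsilon(\ell_i,\ell_{2i+\epsilon-1})\) for
\(\epsilon=0,1\);
\item[(b)] if \(m<j\le N\), then \(\ell_{\lfloor j/2\rfloor}\) is active;
\item[(c)] \(\ell_i\) is final exactly when \(i\ge2^{r-1}\), and is \(\End\)
exactly when \(i=N\);
\item[(d)] \(\phi_1(\ell_1)\cdots\phi_1(\ell_N)=w\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fixed Turing machine, with one tape infinite to the right, that turns a
program for \(n\) into \(w\). Start it on a shortest program. Write a
configuration as a word followed by two end markers.

One step of the machine can be done by a finite state transducer that reads
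the configuration from left to right, writing with a delay of one letter. At
the first marker it writes the delayed letter and one new tape cell. At the
second it writes both markers. Pad its output with a dummy symbol so that it
writes exactly two letters for each letter read. On reading a dummy, it writes
two dummies. Label the first letter of each output pair with the state of the
transducer before the move, and the second with the state after it.

Call the indices \(2^j,\dots,2^{j+1}-1\) a row. Put the initial configuration,
preceded by dummies and labeled with the initial state, in the first row that
is long enough. Let \(m\) be the last index of that row. Fill earlier rows with
a letter that is neither active nor final. Let each later row be the output of
the transducer on the row before it.

The transducer remembers whether it has just written a halting configuration.
If so, it writes one more row, a copy in final letters whose last letter is
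\(\End\). The letters in the initial row and in all later rows but the last are
active. Let \(\phi_1\) send a final letter that records a generator of \(F_0\),
or its inverse, to that element, and all other letters to 1.
\end{proof}

\subsection{The generators}

Cut \(Y_0\) into the \emph{cells} \(c_i=Y_01^i0\), \(0\le i\le N-2\), and
\(c_{N-1}=Y_01^{N-1}\). Subscripts of cells and letters are read modulo \(N\),
and we say that \(c_i\) \emph{carries} \(\ell_i\). The remaining members of
\(\cE\) are called \emph{auxiliary}. As elements of \(G_M\) they commute with
\(\kappa_1\), so it is enough to describe them on \(Y_0\). We start with these.
\begin{itemize}
\item \(t\) takes \(c_i\) to \(c_{i+1}\), and \(d\) takes \(c_i\) to
\(c_{2i}\).
\item For \(x\in\cA\), \(\theta_x\) takes \(c_i\) to \(c_i\kappa_1\) if
\(\ell_i=x\), and is the identity on the other cells.
\end{itemize}

The value of \(\tau u_t\) in \(G\) is an element \(t_N\) of \(V_S\). Let
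\(v\in V\) be given by \(00\mapsto0\), \(01\mapsto10\), \(1\mapsto11\), and let
\(v_1\) be its copy on the slab 1. If \(\gamma_N\) is the cycle
\((0\ \ 10\ \cdots\ 1^{N-2}0\ \ 1^{N-1})\), then
\(\gamma_{N+1}=v^{-1}\gamma_Nv_1\) for \(N\ge3\). Since \(t_N\) consists of two
copies of \(\gamma_N\) and two of its inverse, there are fixed
\(\xi,\eta,\zeta\in V\) with \(t_N=\xi^{N-1}\zeta\eta^{N-1}\). Define
\(\phi_2:\cA\to F\) by
\[
\phi_2(x)=\begin{cases}\xi^2,&x\text{ not final},\\
\zeta\eta^2\zeta^{-1},&x\text{ final},\ x\ne\End,\\
\zeta t^{-1},&x=\End.\end{cases}
\]
For \(j=1,2\) and \(0\le i\le N\), put
\(h_{j,i}=\phi_j(\ell_1)\cdots\phi_j(\ell_i)\). By Lemma \ref{Machine}(c,d),
\[
h_{1,N}=w,\qquad h_{2,N}=t_Nt^{-1},
\]
and both are trivial in \(G\). The list \(\cE\) ends with the following, for
\(j=1,2\) and \(x\in\cA\).
\begin{itemize}
\item \(\delta_{j,x}\) acts on every cell as a copy of \(\phi_j(x)\).
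\item \(\pi_j\) acts on \(c_i\) as a copy of \(h_{j,i}\).
\end{itemize}

\subsection{The relations}

Fix \(v\in V\) that is the identity on \(Y_0\) and carries the rest of the slab
\(00\) into \(\Omega\setminus\omega\). For all auxiliary \(e\) and all \(j\)
and \(x\), impose
\begin{gather}
\sw{Y_0}^t=\sw{Y_0}^{t^v},\label{RB1}\\
\kappa_1e\equiv e\kappa_1,\qquad td\equiv dt^2,\qquad
t\delta_{j,x}\equiv\delta_{j,x}t\qquad\text{on }Y_0,\label{RB2}\\
d\equiv1,\qquad\pi_j\equiv1,\qquad\delta_{j,x}\equiv\phi_j(x)_{c_0}
\qquad\text{on }c_0.\label{RB3}
\end{gather}
These hold in \(G\) by the definitions.

Next we need relations that apply only at cells carrying given letters. Write
\(h[i,j]\) for the conjugate of \(h\) by a permutation of \(Y_0,\dots,Y_3\)
that takes \(Y_0\) to \(Y_i\) and \(Y_1\) to \(Y_j\). Let \(x,y\in\cA\), let
\(h\) be a word in \(t\) and \(d\), and let \(k\) be a word in \(\kappa_1\) and
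the members of \(\cE\). Define \(\Rule(y,h,x;k)\) to be the relation
\[
k^\mu\equiv1\ \text{ on }Y_3,\qquad\text{where }
\mu=\theta_y[0,2]\ h[2,1]\ \theta_x[2,3].
\]
In \(G\), the set \(Y_3\mu^{-1}\) consists of part of \(Y_2\cup Y_3\), where
\(k\) is trivial, and the cells \(c\) such that \(c\) carries \(y\) and \(ch\)
carries \(x\). So the rule holds in \(G\) exactly when \(k\) is the identity on
these cells. Impose
\begin{gather}
\Rule(y,\,t^{1-\epsilon}d^{-1},\,x;\ t\theta_z\kappa t^{-1})
\qquad(x\text{ active},\ y,z\in\cA,\ \epsilon=0,1),\label{RC1}\\
\Rule(x,1,x;\ t^{-1}\pi_jt\,\delta_{j,x}\pi_j^{-1})\quad(x\in\cA,\ j=1,2),
\qquad\Rule(\End,1,\End;\ d).\label{RC2}
\end{gather}
In (\ref{RC1}), \(\kappa\) is \(\kappa_1\) if \(z=f_\epsilon(x,y)\), and is 1
otherwise. The relations (\ref{RC1}) hold in \(G\) by Lemma \ref{Machine}(a).
The relations (\ref{RC2}) hold because \(h_{j,i}=h_{j,i-1}\phi_j(\ell_i)\) and
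only \(c_0=c_N\) carries \(\End\).

All relations so far are fixed. The last ones give the input. Fix
\(\sigma\in V_Z\) that replaces the prefixes \(Y_0\) and \(Y_1\) by \(Y_01\)
and \(Y_11\). Put
\[
T=\sw{c_0}\sw{c_1}\cdots\sw{c_m},\qquad
T_x=\prod_{0\le i\le m,\ \ell_i=x}(c_i\ \ c_i\kappa_1).
\]
The factor with index \(i\) is the conjugate of a fixed element by
\(\sigma^i\). After canceling adjacent powers of \(\sigma\), both products are
words of length \(O(m)\). For \(x\in\cA\), impose
\begin{equation}\label{RD}
[t\sigma^{-1},T]=1,\qquad[\theta_xT_x,T]=1 .
\end{equation}
These hold in \(G\), where \(t\sigma^{-1}\) and \(\theta_xT_x\) are the
identity on \(c_0,\dots,c_m\) and \(\omega\).

\subsection{Running the computation in \(\Gamma\)}

Put \(p_i=\sw{c_0}^{t^i}\in\Gamma\) for \(i\ge0\). We do not yet know that
\(p_i=\sw{c_i}\). For \(h\in F\) and \(p\in\Gamma\), put
\(h*p=h_\omega\,p\,h_\omega^{-1}\). This is a left action of \(F\) that
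commutes with conjugation by \(\Gamma_Z\). Say that \(p_i\) \emph{reads} \(x\)
if \(p_i^{\theta_x}=p_i^{\kappa_1}\) and \(p_i^{\theta_y}=p_i\) for all
\(y\ne x\).

\begin{lemma}\label{Run}
For \(1\le i\le N\), the element \(p_i\) reads \(\ell_i\), and
\[
p_i^d=p_{2i},\qquad p_i^{\delta_{j,x}}=\phi_j(x)*p_i,\qquad
p_i^{\pi_j}=h_{j,i}*p_i .
\]
Further, \((h_{j,N})_\beta\) is central in \(\Gamma\) for every slab
\(\beta\ne X\).
\end{lemma}

\begin{proof}
Put \(\Delta=\Gamma_{Y_0\cup\Omega}\). Since \(t\in\Gamma_{00}\), the right
side of (\ref{RB1}) lies in \(\Delta\). By Lemma \ref{Supp},
\(\Delta^t\subseteq\Delta\), so every \(p_i\) lies in \(\Delta\).

The product \(h_{c_0}h_\omega\) commutes with \(p_0\), so
\(p_0^{h_{c_0}}=h*p_0\). Thus (\ref{RB3}) gives the three formulas for \(i=0\).
By (\ref{RB2}) and induction, the first two hold for all \(i\ge0\).

Suppose \(\Rule(y,h,x;k)\) is one of our relations, that \(p_i\) reads \(y\),
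and that \(p_i^h=p_{i'}\) reads \(x\). We claim that \(p_i^k=p_i\). A
permutation of \(Y_0,\dots,Y_3\) taking \(Y_0\) to \(Y_j\) conjugates the
elements of \(\Delta\) as \(\kappa_j\) does. So conjugation by the three
factors of \(\mu\) gives
\[
p_i\longmapsto p_i^{\kappa_2}\longmapsto p_{i'}^{\kappa_2}
\longmapsto p_{i'}^{\kappa_3}.
\]
Hence \(p_i^\mu\) lies in \(\Gamma_{Y_3\cup\Omega}\) and commutes with
\(k^\mu\). This proves the claim.

The element \(T\) permutes \(\omega,c_0,\dots,c_m\) cyclically. By Lemma
\ref{Glue}(a), the group generated by \(T\) and \(V_\Omega\) contains
\(\sw{c_0},\dots,\sw{c_m}\). By (\ref{RD}), these commute with \(t\sigma^{-1}\)
and \(\theta_xT_x\). So for \(i\le m\) we have \(p_i=\sw{c_i}\), and \(p_i\)
reads \(\ell_i\). Now let \(m<i=2i'+\epsilon\le N\). The letter \(\ell_{i'}\)
is active, and \(t^{1-\epsilon}d^{-1}\) conjugates \(p_{i-1}\) to \(p_{i'}\).
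By induction, the claim and (\ref{RC1}), \(p_i\) reads
\(f_\epsilon(\ell_{i'},\ell_{i-1})=\ell_i\).

The first rule in (\ref{RC2}) now gives
\(p_i^{\pi_j}=p_{i-1}^{\pi_jt\delta_{j,\ell_i}}\), and the third formula
follows by induction. The second rule gives \(p_{2N}=p_N^d=p_N\). Conjugating
by \(t^{-N}\), we get \(p_N=p_0\).

With \(h=h_{j,N}\), we conclude that \(h*p_0=p_N^{\pi_j}=p_0^{\pi_j}=p_0\). So
\(h_\omega\) commutes with \((c_0\ \omega)\), which says that
\(h_\omega=h_{c_0}\). Conjugating by \(V\) gives \(h_\beta=h_{\beta'}\) for all
disjoint slabs that do not cover \(X\). Any two proper slabs are joined by a
chain of such pairs, so \(h_\beta\) does not depend on \(\beta\). It therefore
commutes with \(\Gamma_A\) for every standard \(A\neq X\), and these groups
generate \(\Gamma\).
\end{proof}

\subsection{The presentation}

\begin{lemma}\label{Iso}
The map \(\Gamma\to G\) is an isomorphism.
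\end{lemma}

\begin{proof}
Let \(H\) be the image of \(F_0\) in \(\Gamma\). For standard \(A\), define
\(H_A\le\Gamma_A\) as we defined \(\Gamma_A\), but with only \(e=g_1,g_2\). For
a slab \(\beta\ne X\), this is the image of \(F_0\) under \(h\mapsto h_\beta\).

By Lemma \ref{Run}, \(w_Z=\prod_j(\rho_j)_{Z\beta_j}\) is central. All factors
but the \(j\)-th commute with \(H_{Z\beta_j}\), so the \(j\)-th does too.
Conjugating by \(V\), we see that every \((\rho_j)_\beta\) is central in
\(H_\beta\). So \(H_\beta\) is a central extension of \(G_\beta\). It is
perfect, since \(V\) is perfect and (\ref{RA}) makes \((u_e)_\beta\) conjugate
to \(\tau'_\beta\) in the group they generate. By (F3) and conjugation,
\(H_A\to G_A\) is an isomorphism for every non-empty standard \(A\ne X\).

Apply Lemma \ref{Glue}(b) to the inverses of these isomorphisms for two
overlapping proper standard sets that cover \(X\). Its commutation hypothesis
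holds for standard \(A'\) and \(B'\) by Lemma \ref{Supp}(b). We get a section
\(G\to\Gamma\) with image \(H\). So \(H\to G\) is an isomorphism.

The element \(t_Nt^{-1}\) is conjugate to \((t_Nt^{-1})_\omega\), by any
element of \(V\) that replaces the prefix \(Z\) by \(\omega Z\). So it is
central by Lemma \ref{Run}. Therefore \(p_i=\sw{c_i}\) for all \(i\), and each
\(\phi_j(x)_\omega\) lies in \(H\) modulo the center. By Lemma \ref{Run} and
the first relation of (\ref{RB2}), an auxiliary \(e\) conjugates every
\(\sw{c_i}\) and every \(\sw{c_i\kappa_1}\) into \(H\). It centralizes
\(H_\Omega\), and so conjugates \(H_{M\cup\Omega}\) into \(H\).

Since \(e=\tau u_e\) and \(H\cong G\), this says that \(u_e\) conjugates
\(H_{M'\cup\Omega}\) onto \(H_{M\cup\Omega}\). Being an involution, it
exchanges these two groups. It also centralizes \(V_{X\setminus S}\), and the
three groups generate \(H\). So \(H\) is normal in \(\Gamma\). It contains
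\(\tau'\), and hence every \(u_e\). Thus \(H=\Gamma\).
\end{proof}

Adding a finite presentation of \(V\) to (\ref{RA})--(\ref{RD}) gives the
following.

\begin{thm}\label{Bounded}
The group \(nV\) has a presentation with a fixed number of relations, of total
length \(O(K(n)+1)\). The generators are a fixed generating set of \(V\) and a
fixed number of involutions \(u_e=\tau^e\) with \(e\in G_M\).
\end{thm}

\section{Two generators and three relations}

From the last section we keep only Theorem \ref{Bounded} and the notation in
it. Let \(m\) now be the number of relations in that theorem, plus 17.

\subsection{Generators of prime order}

Since \(V\) is simple and finitely generated, it is generated by finitely many
conjugates of a 3-cycle of slabs that do not cover \(X\). For any odd primes
\(p\) and \(p'\), such a 3-cycle lies in an alternating group on \(p+p'-1\)
slabs. That group is generated by a \(p\)-cycle and a \(p'\)-cycle with one
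slab in common. So \(V\) has generators \(y_1,\dots,y_r\) whose orders are
distinct odd primes.

Choose further odd primes \(p>2r+1\), \(p'\), \(p''\), and \(p_e\) for each
\(u_e\), so that all the primes named are distinct. Let \(\Pi\) be the product
of these primes and the orders of the \(y_l\). Cut \(X\) into slabs
\(P_0,\dots,P_{p-1}\), and let \(\nu\in V\) permute them cyclically in this
order. Using a standard map, regard the \(y_l\) as generators of
\(V_{P_0\cup P_1}\).

\subsection{The elements \(s\), \(t\) and \(a\)}

By Dirichlet's theorem, there are primes \(q_1,q_2>4m+4\) with
\[
q_2\equiv1\pmod4,\qquad q_2\equiv2\pmod\Pi,\qquad q_1\equiv-1\pmod{q_2-1}.
\]
Put \(q=q_1q_2\) and identify \(\Z/q\) with \(\Z/q_1\times\Z/q_2\). We call the
two coordinates of an element its \emph{row} and its \emph{column}.

Let \(\lambda\) be a primitive root modulo both primes. As
\(\gcd(q_1-1,q_2-1)=2\), the powers of \(\lambda\) are the units whose two
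coordinates have the same quadratic character. Since \(q_1\equiv3\) and
\(q_2\equiv1\) modulo 4, the unit \(-1\) is not one of them. So \emph{every
unit of \(\Z/q\) has the form \(\pm\lambda^i\).} Choose \(k\ge1\) with
\(k\lambda\equiv k+1\pmod q\).

Cut \(X\) into slabs \(B_x\), \(x\in\Z/q\), and \(C_j\), \(j\in\Z/q_2\). Put
\(R_i=\bigcup_jB_{(i,j)}\). Define \(t,s\in V\) by
\[
t:\ B_x\mapsto B_{x+1},\ \ C_j\mapsto C_{j+1},\qquad\qquad
s:\ B_x\mapsto B_{\lambda x},\ \ C_j\mapsto C_{\lambda j}.
\]
Then \(t^q=1\) and \(t^s=t^\lambda\). Write \(B_0P_i\) for the copy of \(P_i\)
in \(B_0\). Let \(a\) be the product of the following \emph{factors}:
\begin{enumerate}
\item[(i)] the restriction of \(s\) to \(R_0\);
\item[(ii)] the product of the copies of \(\nu\) on the \(B_{(0,j)}\) with
\(j\ne0\);
\item[(iii)] for \(1\le l\le r\), the copy on \(B_0\) of \(y_l^{\nu^{2l}}\);
\item[(iv)] a \(p'\)-cycle of \(C_0\) and slabs in \(B_0P_0\);
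\item[(v)] a \(p''\)-cycle of slabs in \(B_0P_1\);
\item[(vi)] for each \(u_e\), a copy on a slab in \(B_0P_1\) of \(u_ez_e\),
where \(z_e\) is a \((p_e-1)\)-cycle of slabs that includes \(M'\) and misses
\(M\).
\end{enumerate}
In (v) and (vi) we use disjoint slabs. The element \(u_ez_e\) is conjugate to
\(\tau z_e\), so it has order \(p_e\). The factors commute and have pairwise
coprime orders. So each is a fixed power of \(a\), and \(a\) has order
\((q_2-1)\Pi\). The factors (i)--(v) are fixed elements of \(V\).

Note that \(a\) commutes with \(s\). For \(x=(i,j)\), the element
\(a_x=a^{t^x}\) is supported in \(R_i\cup C_j\). So \(a_x\) commutes with
\(a_y\) when \(x-y\) is a unit.

\subsection{Rectangles}

A \emph{rectangle} is a non-empty set
\(Q=I\times J\subseteq\Z/q_1\times\Z/q_2\) with \(|J|\ge2\). Put
\(X_Q=\bigcup_{i\in I}R_i\cup\bigcup_{j\in J}C_j\), and write \(G_Q\) and
\(V_Q\) for \(G_{X_Q}\) and \(V_{X_Q}\).

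\begin{lemma}\label{Rect}
Let \(Q\) be a rectangle. The factors {\rm(i)--(iv)} of the \(a_x\),
\(x\in Q\), generate \(V_Q\), and the \(a_x\), \(x\in Q\), generate \(G_Q\).
\end{lemma}

\begin{proof}
We use Lemma \ref{Glue}(a) throughout. It reduces us to the case of two
elements in one row, say \(0\) and \(x=(0,j)\).

Factor (ii) of \(a_x\) acts on \(B_0\) as \(\nu\). Conjugating the factors
(iii) of \(a_0\) by its powers gives the copy of \(V\) on each
\(B_0P_i\cup B_0P_{i+1}\), and hence \(V_{B_0}\). Factor (iv) of \(a_0\) then
gives \(V_{B_0\cup C_0}\). Factor (i) of \(a_x\) is the identity on \(C_0\) and
moves \(B_0\) through all the slabs \(B_{(0,j')}\) with \(j'\ne j\). So we get
the copy of \(V\) on \((R_0\setminus B_x)\cup C_0\). Exchanging the roles of
\(0\) and \(x\), we get \(V_Q\).

Identify \(X_Q\) with \(X\) by a standard map. The factors (vi) and \(V_Q\) now
give every \(u_e\), and so generate \(G_Q\).
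\end{proof}

\begin{lemma}\label{Window}
Let \(Q_0=\{1,2,3,4\}^2\). The group \(G_{Q_0}\) has a presentation on the
generators \(a_x\), \(x\in Q_0\), with relators \(\rho_1,\dots,\rho_m\) of
total length \(O(K(n)+1)\), such that the sum of all the exponents in
\(\rho_1\cdots\rho_m\) is \(1\).
\end{lemma}

\begin{proof}
Carry the presentation of Theorem \ref{Bounded} to \(G_{Q_0}\) by a fixed
standard map. The sixteen \(a_x\) are fixed words in its generators. By the
proof of Lemma \ref{Rect}, its generators are fixed words in the \(a_x\).
Changing generators adds sixteen fixed relators and multiplies the length by at
most a constant. This gives \(\rho_1,\dots,\rho_{m-1}\).

Their exponent sums have greatest common divisor 1, because \(G_{Q_0}\) is
perfect. Let \(o\) be the order of \(a\). Then every residue modulo \(o\) is
the exponent sum of a product \(\prod\rho_l^{e_l}\) with \(0\le e_l<o\). Such a
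product, multiplied by a power of one \(a_x^o\), gives a relator \(\rho_m\)
with the required exponent sum. Since \(o\) is fixed, \(\rho_m\) has length
\(O(K(n)+1)\).
\end{proof}

\subsection{The generator \(b\)}

The next lemma lets one relation do the work of both \([a,s]=1\) and
\([a,a^t]=1\).

\begin{lemma}\label{TwoGen}
There are a fixed \(b\in V\) and fixed words in \(a\) and \(b\), with values
\(s\) and \(t\) in \(G\), that have the following property. In the group
\(\langle a,b\mid[a,a^b]\rangle\), with \(s\) and \(t\) denoting these words,
the elements \(s\), \(a^t\) and \(a^{t^{-1}}\) commute with \(a\), and
\(a,s,t\) generate.
\end{lemma}

\begin{proof}
Put \(X'=X\setminus(R_0\cup C_0)\). The units of \(\Z/q\) fall into four
rectangles \(Q_{++},Q_{+-},Q_{-+},Q_{--}\) according to the quadratic
characters of their coordinates. The conjugates of \(a_1\) by powers of \(s\)
are the \(a_x\) with \(x\in Q_{++}\cup Q_{--}\). Those of \(a_{-1}\) are the
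\(a_x\) with \(x\in Q_{+-}\cup Q_{-+}\).

Let \(v_1\) exchange one slab of the cycle (v) of \(a_1\) with a slab \(C_j\),
where \(j\) is not a square. Then \(v_1\in V_{Q_{+-}}\), so by Lemma \ref{Rect}
it is a fixed word in \(s\) and \(a_{-1}\). Put \(a'=a_1^{v_1}\). This has the
same factors (i)--(iv) as \(a_1\), so the elements of \(V_{Q_{++}}\) and
\(V_{Q_{--}}\) are fixed words in \(s\) and \(a'\). The sets \(X_{Q_{++}}\) and
\(X_{Q_{--}}\) partition \(X'\), and factor (v) of \(a'\) carries the first to
a subset of \(X'\) meeting both. By Lemma \ref{Glue}(a), every element of
\(V_{X'}\) is a fixed word in \(s\) and \(a'\).

Let \(Q=\{1\}\times\{1,2\}\). Take a standard map \(X_Q\to X'\) that agrees
with \(v_1\) on \(R_1\cup C_1\). It carries \(a_1=a_{(1,1)}\) to \(a'\), and it
carries \(a_{(1,2)}\) to an element \(a''=a_{-1}^{v_2}\) with \(v_2\in V_{X'}\)
fixed. By Lemma \ref{Rect}, every element of \(V_{X'}\) is a fixed word in
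\(a'\) and \(a''\). Now \(s\) is the product of factor (i) of \(a\) and an
element of \(V_{X'}\). So \(s\) is a fixed word in \(a\), \(a'\) and \(a''\).

Put \(b=v_2^{-1}tv_1\). Since \(v_1\) and \(v_2\) commute with \(a\), we have
\(a^b=a'\) and \(a^{b^{-1}}=a''\). We can therefore define words in \(a\) and
\(b\) with the correct values, in this order:
\begin{itemize}
\item \(a'=a^b\) and \(a''=a^{b^{-1}}\);
\item \(s\), as a word in \(a\), \(a'\) and \(a''\);
\item \(v_2\), as a word in \(s\) and \(a'\);
\item \(v_1\), as a word in \(s\) and \(v_2a''v_2^{-1}\);
\item \(t=v_2bv_1^{-1}\).
\end{itemize}
If \([a,a^b]=1\), then \(a',a'',s,v_2,v_1\) all commute with \(a\). Hence so do
\(a^t=v_1a'v_1^{-1}\) and \(a^{t^{-1}}=v_2a''v_2^{-1}\). The group generated by
\(a,s,t\) contains, in turn, \(v_1\), \(a'\), \(v_2\) and \(b\).
\end{proof}

Note that the word \(s\) is a product of conjugates of \(a^{\pm1}\).

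\subsection{The relations}

For \(1\le l\le m\), let \(\rho'_l\) be \(\rho_l\) with each \(a_x\) replaced
by \(a_{x+4l}\). The rectangles \(Q_0+4l\) consist of units, and no two of them
share a row or a column. Spell \(a_x\), for \(x=\pm\lambda^i\) with
\(0\le i<q\), as the conjugate of \(a^{t^{\pm1}}\) by \(s^i\). With the words
of Lemma \ref{TwoGen}, this makes \(\rho=\rho'_1\cdots\rho'_m\) a word in \(a\)
and \(b\) of length \(O(K(n)+1)\). Put
\begin{equation}\label{Pres}
\Lambda=\langle\,a,b\mid[a,a^b]=1,\ \ (t^k)^s=t^{k+1},\ \ t^q=\rho\,\rangle .
\end{equation}
The relations hold in \(G\), so there is a homomorphism \(\Lambda\to G\).

\begin{lemma}\label{Torsion}
The group \(\Lambda\) is perfect, and \(t^q=\rho=1\) in \(\Lambda\). The
elements \(a_x=a^{t^x}\), \(x\in\Z/q\), generate \(\Lambda\). They satisfy
\(a_x^s=a_{\lambda x}\), and \(a_x\) commutes with \(a_y\) when \(x-y\) is a
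unit.
\end{lemma}

\begin{proof}
In the abelianization, the second relation kills \(t\). The third then kills
\(a\), by the exponent sum in Lemma \ref{Window}, and this kills \(s\). So
\(\Lambda\) is perfect.

By Lemma \ref{TwoGen}, \(\rho\) commutes with \(a\). Thus \(a\) and \(t\)
centralize \(t^q\), while \(s\) conjugates \(t^{qk}\) to \(t^{q(k+1)}\). These
three elements generate \(\Lambda\). So for each \(g\in\Lambda\) there is
\(e\ge1\) with \(gt^{qe}g^{-1}\in\langle t^q\rangle\), and then \(t^{qe}\)
commutes with \(a^g\). As \(s\) is a product of conjugates of \(a^{\pm1}\),
some \(t^{qe}\) with \(e\ge1\) commutes with \(s\). Raising the second relation
to the power \(qe\) gives \(t^{qe}=1\).

The conjugate elements \(t^k\) and \(t^{k+1}\) of the finite cyclic group
\(\langle t\rangle\) generate the same subgroup, which must be
\(\langle t\rangle\). So \(s\) normalizes \(\langle t\rangle\), and
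\(\langle t^q\rangle\) is normal in \(\Lambda\). It is centralized by \(a\),
hence by all conjugates of \(a\), and hence by \(s\). The second relation now
gives \(t^q=1\), and so \(\rho=1\).

Since \(k\) is a unit modulo \(q\), we get \(t^s=t^\lambda\) and
\(a_x^s=a_{\lambda x}\). The commutation relations are conjugates of
\([a,a^{t^{\pm1}}]=1\). The \(a_x\) generate a normal subgroup, and in the
quotient \(a\), \(s\) and \(t\) are trivial in turn.
\end{proof}

\subsection{The presentation}

\begin{lemma}\label{Iso2}
The map \(\Lambda\to G\) is an isomorphism.
\end{lemma}

\begin{proof}
In this proof, rectangles are products of intervals in
\(\{0,\dots,q_1-1\}\times\{0,\dots,q_2-1\}\). A \emph{domino} is a rectangle
with one row and two columns. Let \(\Lambda_Q\) be generated by the \(a_x\)
with \(x\in Q\). Let \(\Sigma_Q\) be generated by the commutator subgroups of
the \(\Lambda_D\), for all dominoes \(D\subseteq Q\). By Lemmas \ref{Rect} and
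\ref{Glue}(a), \(\Sigma_Q\) maps onto \(G_Q\).

The groups \(\Lambda_{Q_0+4l}\) commute with each other and
\(\rho'_1\cdots\rho'_m=1\). So \(\rho'_l\) is central in \(\Lambda_{Q_0+4l}\).
Conjugating by powers of \(t\), we see that all the \(\rho_l\) are central in
\(\Lambda_{Q_0}\). By Lemma \ref{Window}, \(\Lambda_Q\) is a central extension
of \(G_Q\) for every \(4\times4\) rectangle \(Q\). By (F3), for such \(Q\) the
map \(\Sigma_Q\to G_Q\) is an isomorphism, and \(\Sigma_Q\) is the commutator
subgroup of \(\Lambda_Q\).

We show by induction that \(\Sigma_Q\to G_Q\) is an isomorphism whenever \(Q\)
has at least four rows and four columns. If \(Q\) has more than four rows, let
\(Q_1\) and \(Q_2\) come from \(Q\) by deleting its last and its first row,
respectively. If it has four rows and more than four columns, delete columns
instead. The inverses of \(\Sigma_{Q_i}\to G_{Q_i}\) agree on
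\(G_{Q_1\cap Q_2}\). Let \(D_1\) be the domino in the first row and first two
columns of \(Q\), and \(D_2\) the domino in the last row and last two columns.
They share no row or column, so \(\Sigma_{D_1}\) and \(\Sigma_{D_2}\) commute.
Lemma \ref{Glue}(b), with \(A'=X_{D_1}\) and \(B'=X_{D_2}\), gives a section of
\(\Sigma_Q\to G_Q\). Its image contains \(\Sigma_{Q_1}\) and \(\Sigma_{Q_2}\),
and so is \(\Sigma_Q\). This completes the induction. The largest rectangle
gives a subgroup \(\Sigma\le\Lambda\) that maps isomorphically onto \(G\).

The element \(a_x\) normalizes \(\Sigma_Q\) for each \(4\times4\) rectangle
\(Q\) containing \(x\). It centralizes \(\Sigma_D\) for each domino \(D\) that
misses the row and the column of \(x\). The corresponding sets \(X_Q\) and
\(X_D\) cover \(X\), and any two are joined by a chain of overlapping ones. By
Lemma \ref{Glue}(a), these subgroups generate \(\Sigma\). So \(\Sigma\) is
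normal in \(\Lambda\).

Modulo \(\Sigma\), the element \(a_0\) commutes with \(a_{(0,1)}\) and
\(a_{(1,0)}\), since the three subscripts lie in a \(4\times4\) rectangle.
Conjugating by powers of \(s\) and \(t\), we see that \(a_x\) and \(a_y\)
commute modulo \(\Sigma\) whenever \(x\) and \(y\) share a row or a column. All
other pairs commute in \(\Lambda\). So \(\Lambda/\Sigma\) is abelian. Since
\(\Lambda\) is perfect, \(\Lambda=\Sigma\).
\end{proof}

Only the last relation of (\ref{Pres}) depends on \(n\), so we have the
following.

\begin{thm}\label{Main}
There are a constant \(C\) and a word \(R\) in two letters with the following
property. For every \(n\ge1\) there is a word \(W_n\) of length at most
\(C(K(n)+1)\) such that
\[
nV\cong\langle\,a,b\mid[a,a^b],\ R,\ W_n\,\rangle .
\]
\end{thm}

\section{Lower bounds}

Let \(L(n)\) be the least total length of the relators in a presentation of
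\(nV\) on two generators. We bound it below by the method that Kapovich and
Schupp \cite{KS} use for one-relator groups.

A presentation of length \(L(n)\) can be written with \(O(L(n))\) bits. Given
it, run through all finite sequences of Tietze transformations until one
reaches the presentation of (F2) for some group \(mV\). The search stops, and
\(m=n\) by (F4). So a fixed algorithm recovers \(n\) from the presentation, and
\(K(n)+1=O(L(n))\). The same argument applies to a presentation on any number
of generators, if its length is counted in bits. With Theorem \ref{Main}, this
gives the following.

\begin{thm}\label{Lower}
There is a constant \(C\) such that, for every \(n\ge1\),
\[
C^{-1}(K(n)+1)\le L(n)\le C\,(K(n)+1).
\]
The same bounds hold for the least number of bits needed to write any finite
presentation of \(nV\).
\end{thm}

We always have \(K(n)\le\log_2n+O(1)\), and fewer than \(2^j\) integers have
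\(K(n)<j\). So \(L(n)=O(\log n)\), and \(L(n)\) has order exactly \(\log n\) on
a set of integers of density one. On the other hand, if \(n\) is a tower of
\(h\) twos, then \(L(n)=O(\log h)\).

The number of relations is not quite settled. The group \(nV\) is not cyclic,
so it needs two generators. It is perfect, so any presentation has at least as
many relations as generators. The least number of relations is therefore two or
three. By (F3), the Schur multiplier gives no obstruction to two, and we do not
know which value is correct for any \(n\).

\end{document}
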